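\documentclass{article}
\usepackage{amsmath,amssymb,theorem}
\usepackage[english]{babel}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\slr}{\mathfrak{sl}_2(\RR)}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\be}{\mathbf{e}}

\newenvironment{proof}{\noindent\textbf{Proof.\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{Undecidability of positivity and of the truncated moment problem in enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
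\maketitle

\begin{abstract}
We prove that no algorithm decides positivity in the enveloping algebra of a nonabelian real Lie algebra of dimension at least three. As the main application we show that the truncated moment problem is undecidable, in a fixed degree, for $SU(2)$ and for every other simply connected compact Lie group. In particular, the order of a flat extension has no computable bound.
\end{abstract}

\medskip
\noindent\textbf{Keywords:} enveloping algebra; truncated moment problem; flat extension; Positivstellensatz; Jacobi matrix; Hilbert's tenth problem

\section{Introduction}

The truncated moment problem on $\RR^d$ can be solved by an algorithm. If a representing measure exists, Richter's theorem gives one with a bounded number of atoms (see e.g.\ \cite{S17}), and Tarski's decision procedure applies. For the same reason the flat extension theorem of Curto and Fialkow \cite{CF} yields a complete criterion, since only extensions up to a known degree have to be examined. The dual question, whether a polynomial is nonnegative, is decidable as well.

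Mourrain and Schm\"udgen \cite{MS} carried the flat extension theorem over to $*$-algebras. They asked when a functional on a subspace comes from a vector in a well-behaved representation, and they expected this to be difficult. One of their applications is the truncated moment problem for the enveloping algebra $\cE(\fg)$ of a Lie algebra, where the well-behaved representations are those coming from unitary representations of the simply connected group $G$. For compact $G$, their theorem implies that a functional has such a representation exactly when it has a flat extension of some order. It is left open how large this order must be and whether the criterion can be tested.

We show that it cannot be tested. Our main theorem (Theorem \ref{thm:main}) says that positivity in $\cE(\fg)$ is undecidable, in a fixed degree, as soon as $\fg$ is nonabelian and $\dim\fg\geq3$. This includes $\su$, $\slr$ and the Heisenberg algebra. For example, no algorithm decides whether a polynomial in three spin operators is positive semidefinite for all values of the spin. The abelian case is decidable, so only one Lie algebra remains, that of the $ax+b$ group. We do not settle this case.

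There are three applications. First, the truncated moment problem on $\cE(\fg)$ is undecidable in a fixed degree whenever $G\neq\{1\}$ is compact (Theorem \ref{thm:moment}). Second, for all Lie algebras of the main theorem the question of \cite{MS} is undecidable already for two-dimensional subspaces. Third, Schm\"udgen's strict Positivstellensatz for elliptic elements \cite{S04} has no effective analogue for all strictly positive elements, whatever kind of certificate is allowed.

Mehta, Slofstra and Zhao \cite{MSZ} proved that positivity is undecidable in tensor products of free algebras. Closer to our setting are the undecidability results for bosonic Hamiltonians in \cite{CJMM} and for the truncated moment problem on $\ZZ^d$ in \cite{Zd}. They rest on Hilbert's tenth problem and use an integer-valued variable for each unknown of a Diophantine equation. That method needs a large dimension. The algebra $\su$ has just two discrete quantum numbers and the Heisenberg algebra has one, and Hilbert's tenth problem is not known to be undecidable in two unknowns. Second moments on $\su$ for a fixed spin were studied in \cite{MKL}.

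In our proof all the unknowns are stored in one real parameter of the representation, such as the value of the Casimir element. A Jacobi matrix with polynomial entries reads them off and evaluates the Diophantine polynomial. The idea of packing many unknowns into one variable goes back to Richardson \cite{Ri}; for a version with integer parts see \cite{AK}.

\section{Basic definitions and preliminaries}

Let $\fg$ be a finite dimensional real Lie algebra with a fixed basis whose structure constants are algebraic numbers, and let $G$ be the corresponding simply connected group. We write $\cE=\cE(\fg)$ for the complex enveloping algebra, with $y^*=-y$ for $y\in\fg$, and $\cE_n$ for its elements of degree at most $n$. An element of $\cE_n$, or a functional on $\cE_n$, is called \emph{algebraic} if its coordinates in the Poincar\'e--Birkhoff--Witt basis are algebraic numbers. These are the inputs of our decision problems.

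We use Tarski's theorem in the following form \cite{BCR}. Solvability of a first order condition on real numbers with algebraic coefficients is decidable. If a solution exists, then an algebraic solution exists and can be computed. For the representation $dU$ of $\cE$ on the smooth vectors of a unitary representation $U$ of $G$ we refer to \cite[Chapter 10]{S90}.

\begin{definition}
A hermitian $f\in\cE$ is {\rm positive} if $\langle dU(f)v,v\rangle\geq0$ for all $U$ and all smooth vectors $v$. It is {\rm semibounded} if $f+c$ is positive for some $c\in\RR$. A functional $L$ on a subspace of $\cE$ is a {\rm moment functional} if $L=\langle dU(\cdot)v,v\rangle$ for some $U$ and $v$.
\end{definition}

A \emph{flat extension of order} $N\geq n$ of a functional $L$ on $\cE_{2n}$ is an extension $L'$ to $\cE_{2N+2}$ such that $L'(x^*x)\geq0$ for $x\in\cE_{N+1}$ and
\[ \cE_{N+1}=\cE_N+\{x\in\cE_{N+1}:L'(x^*x)=0\}. \]

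\begin{lemma}\label{lem:flat}
Let $G$ be compact. A functional $L$ on $\cE_{2n}$ is a moment functional if and only if it has a flat extension of some order.
\end{lemma}

\begin{proof}
Sufficiency is proved in \cite[Section 4.3]{MS}. Conversely, a moment functional is a convergent series $\sum L_k$ of vector functionals of finite dimensional representations. A linear form which is nonnegative on all $L_k$ and zero on $L$ is zero on all $L_k$. Hence $L$ is a relative interior point of the convex cone generated by the $L_k$, and it is a finite nonnegative combination of them. So we may take $U$ finite dimensional. Then $\langle dU(\cdot)v,v\rangle$ is a flat extension of order $N$ for every $N\geq n$ with $dU(\cE_N)v=dU(\cE)v$.
\end{proof}

In the next lemma, enveloping algebras act on test functions through the left regular representation.

\begin{lemma}\label{lem:reg}
(i) Let $H\subseteq G$ be a closed subgroup with Lie algebra $\fh$. If a hermitian $f\in\cE(\fh)$ is not bounded below on $C_c^\infty(H)$, then it is not semibounded in $\cE(\fg)$.

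(ii) If $G$ is solvable and $f\geq0$ on $C_c^\infty(G)$, then $f$ is positive.
\end{lemma}

\begin{proof}
(i) A local slice $V$ identifies an open subset of $G$ with $H\times V$, and left Haar measure with a product measure. Use test functions $\chi\otimes\varphi$ with a fixed $\varphi\in C_c^\infty(V)$.

(ii) Since $G$ is amenable, there are unit vectors $\varphi_k\in C_c^\infty(G)$ with $x\varphi_k\to0$ in $L^2$ for all $x\in\cE\fg$. The tensor product of $U$ with the regular representation is a multiple of the regular representation. Hence $0\leq\langle f(v\otimes\varphi_k),v\otimes\varphi_k\rangle\to\langle dU(f)v,v\rangle$.
\end{proof}

By a \emph{lattice} we mean a coset $\theta+\ZZ$ with $\theta\in\RR$. The \emph{Jacobi form} with real coefficients $a,b$ is
\[ \psi\mapsto\sum_m\Big(a(m)|\psi(m)|^2+2b(m)\,{\rm Re}\,\psi(m)\overline{\psi(m+1)}\Big), \]
where $\psi$ is a finitely supported function on a lattice.

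\section{The undecidability theorem}

In this section $\cR\subseteq\NN_0$ is a recursively enumerable set and $\tau$ ranges over $\NN_0$.

\begin{theorem}\label{thm:main}
Suppose that $\fg$ is nonabelian and $\dim\fg\geq3$. There is a polynomial $f\in\cE[\tau]$ with algebraic hermitian coefficients such that
\begin{itemize}
\item[(i)] $f(\tau)$ is positive if $\tau\notin\cR$;
\item[(ii)] $f(\tau)$ is not semibounded if $\tau\in\cR$.
\end{itemize}
In particular, there is an $n$ such that neither positivity nor semiboundedness of algebraic hermitian elements of $\cE_n$ is decidable.
\end{theorem}

We first construct Jacobi forms with the analogous properties. Then we realize them in three-dimensional Lie algebras, and finally we pass to general $\fg$. Auxiliary notation is local to each step.

\subsection*{Several integers in one real number}

By the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Ma}, there is $P_0\in\ZZ[\tau,a_1,\dots,a_k]$, $k\geq1$, such that $\tau\in\cR$ if and only if $P_0(\tau,\cdot)$ has a zero in $\ZZ^k$. Put
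\[ P(\tau,N_0,\dots,N_k)=2P_0(\tau,\,n_0-n_1^2,\dots,n_{k-1}-n_k^2)^2-1, \]
where $n_0=N_0$ and $n_i=N_i-N_0$ for $i\geq1$. For real $\mu>1$ let
\[ x_i=\mu^{3\cdot2^{k-i}}\quad(0\leq i\leq k),\qquad y_0=x_0,\qquad y_i=x_0+x_i\quad(1\leq i\leq k). \]

\begin{lemma}\label{lem:digits}
(i) If $\tau\notin\cR$, then $P(\tau,N)\geq1$ for all $N\in\ZZ^{k+1}$.

(ii) If $\tau\in\cR$, there are arbitrarily large $\mu$ and $N\in\ZZ^{k+1}$ with $P(\tau,N)=-1$, $y_0=N_0$ and $|y_i-N_i|\leq\mu^{-2}$ for all $i$.

(iii) There are $\gamma_s\in\QQ[\tau]$ and $p_{si}\in\QQ[x]$, with $p_{si}\geq1$ on $\RR$, such that
\begin{equation}\label{eq:P}
P(\tau,N)=\sum_{s=1}^S\gamma_s(\tau)\prod_{i=0}^kp_{si}(N_i)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), let $a$ be a zero of $P_0(\tau,\cdot)$. Take a large integer $n_k$, put $n_{i-1}=n_i^2+a_i$, and define $\mu$ by $x_0=n_0$. Since $x_i^2=x_{i-1}$ and $x_i\geq\mu^3$, we have
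\[ |x_i-n_i|\leq\mu^{-3}\big(|x_{i-1}-n_{i-1}|+|a_i|\big), \]
and (ii) follows by induction. For (iii), given $u\in\QQ[x]$ put $v=u^2+3$. Then $2u=(v+u+1)^2-(v+u)^2-(v+1)^2+v^2$. Apply this to each variable in each monomial of $P$.
\end{proof}

\subsection*{A family of Jacobi forms}

\begin{proposition}\label{prop:jacobi}
There are $a,b\in\QQ[\tau,\mu,m]$ and integers $e,\mu_0\geq2$ such that, for $\mu\geq\mu_0+\tau$, the Jacobi form $J_{\tau,\mu}$ with coefficients $a(\tau,\mu,\cdot)$, $b(\tau,\mu,\cdot)$ has the following properties.
\begin{itemize}
\item[(i)] $a(\tau,\mu,m)\geq0$ for all real $m$.
\item[(ii)] If $\tau\notin\cR$, then $J_{\tau,\mu}\geq0$ on every lattice.
\item[(iii)] If $\tau\in\cR$, there are arbitrarily large $\mu$ with $\mu^e\in\NN$ for which some unit vector $\psi$ supported in $\ZZ\cap[-\mu^e,\mu^e]$ satisfies $J_{\tau,\mu}(\psi)\leq-\mu$.
\end{itemize}
\end{proposition}

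The form will force $\psi$ to be nearly proportional to the solution $u$ of a first order recurrence. This solution is almost constant except at finitely many places. At the first ones it is amplified, provided that the $y_i$ are close to integers $N_i$. At the others it changes so that $u^2$ runs through the products in \eqref{eq:P}. A potential then adds up these products.

\medskip
\begin{proof}
We take $\mu$ large and $\tau\leq\mu$. All estimates are uniform in $\tau$ and in the lattice.

\emph{The recurrence.} We use integers $c$ and $K$, to be fixed in a moment, and the functions
\[ \sigma_{z,\delta}(m)=\Big(1+\Big(\frac{m-z}{\delta}\Big)^{2K}\Big)^{-1}. \]
Consider the following triples $(z_t,\delta_t,r_t)$. The $g=k+2$ \emph{gates} are
\[ (0,\ \mu^{-K-1},\ \mu^c)\qquad{\rm and}\qquad(-y_i,\ \mu^{-2},\ \mu^c),\quad0\leq i\leq k. \]
With $p_{0i}=1$, the \emph{multipliers} are
\[ \Big(sy_i,\ \mu^{-1},\ \frac{p_{si}(m/s)}{p_{s-1,i}(m/s)}\Big),\qquad1\leq s\leq S,\quad0\leq i\leq k. \]
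Let $m_t$ be a lattice point nearest to $z_t$. Choose $c$, depending only on \eqref{eq:P}, such that every multiplier satisfies $r_t(m)\leq\mu^c(1+|m-z_t|)^c$ on $\RR$ and
\begin{equation}\label{eq:c}
\Big(1+\sum_s|\gamma_s(\tau)|\Big)\prod_{\rm multipliers}\max\big(r_t(m_t),r_t(m_t)^{-1}\big)^2\leq\mu^{c-1}.
\end{equation}
Put $K=(2g+3)c$ and define
\[ \rho_t=1+(r_t-1)\sigma_{z_t,\delta_t},\qquad\rho=\prod_t\rho_t,\qquad u(m)=\prod_{m'<m}\rho(m'), \]
where $m,m'$ lie in the lattice. Each $\rho_t$ is a convex combination of $1$ and $r_t>0$. For $m\neq m_t$ we have $|m-z_t|\geq1/2$ and $\sigma_{z_t,\delta_t}(m)\leq(\mu|m-z_t|)^{-2K}$. Hence $\sum_{m\neq m_t}|\rho_t(m)-1|=O(\mu^{c-2K})$, and
\begin{equation}\label{eq:u}
u(m)=\big(1+O(\mu^{-K})\big)\prod_{t:\,m_t<m}\rho_t(m_t),\qquad u(m)^2=O(\mu^{(2g+1)c}).
\end{equation}

\emph{The potential.} Let $z'_s=(s+1)y_0-2$, let $m'_s$ be a nearest lattice point, and put
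\[ \beta(m)=\big(1+(m+3y_0)^2\big)^{-K}+\mu^{-(2g-1)c}\sum_{s=1}^S\gamma_s(\tau)\,\sigma_{z'_s,1/\mu}(m). \]
Since $y_0\leq y_i\leq y_0+\sqrt{y_0}$, all $m_t$ lie to the right of $-2y_0$. Those to the left of $m'_s$ belong exactly to the gates and to the multipliers with first index at most $s$. We estimate $T=\sum_m\beta(m)u(m)^2$ by \eqref{eq:u}. In the first term of $\beta$, the points $m>-2y_0$ contribute $o(1)$. In the term with $\gamma_s$, the same holds for the points $m\neq m'_s$. Therefore
\begin{equation}\label{eq:T}
T=T_0+\mu^{-(2g-1)c}\,\Gamma^2\,\Pi+o(1),
\end{equation}
where $T_0=\sum_m(1+(m+3y_0)^2)^{-K}\in[(4/5)^K,4]$ and
\[ \Gamma=\prod_{\rm gates}\rho_t(m_t),\qquad
\Pi=\sum_s\gamma_s(\tau)\,\sigma_{z'_s,1/\mu}(m'_s)\prod_{{\rm multipliers},\ m_t<m'_s}\rho_t(m_t)^2 . \]
By \eqref{eq:c}, $|\Pi|\leq\mu^{c-1}$. Call a gate \emph{closed} if $|m_t-z_t|>\mu^{1/2}\delta_t$.

A closed gate has $\rho_t(m_t)\leq1+\mu^{c-K}\leq2$. So if some gate is closed, then $\Gamma\leq2\mu^{(g-1)c}$ and $T=T_0+o(1)$.

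Suppose that no gate is closed. Then the lattice is $\theta+\ZZ$ with $|\theta|\leq\mu^{-K}$, and $y_i=N_i+O(\mu^{-3/2})$ with integers $N_i$. The lattice point nearest to $sy_i$ is $sN_i+\theta$. For the multipliers and for the points $z'_s$, the function $\sigma$ takes the value $1-O(\mu^{-K})$ at the nearest lattice point. Thus the multiplier with indices $s,i$ has
\[ \rho_t(m_t)=\big(1+O(\mu^{c-K})\big)\,p_{si}(N_i)/p_{s-1,i}(N_i). \]
The products in $\Pi$ telescope, and \eqref{eq:P} gives $\Pi=P(\tau,N)+O(\mu^{2c-K})$.

If $\tau\notin\cR$, we conclude from Lemma \ref{lem:digits}(i) that $T\geq2^{-K}$ in both cases. If $\tau\in\cR$, take $\mu$ as in Lemma \ref{lem:digits}(ii) and the lattice $\ZZ$. Then $|m_t-z_t|\leq\delta_t$ for all gates, so $\Gamma\geq(\mu^c/2)^g$, while $\Pi=-1+o(1)$. By \eqref{eq:T}, $T\to-\infty$ along these $\mu$.

\emph{The form.} There is an integer $c'$ such that $\mu^{-c'}\leq u^2\leq\mu^{c'}$ and $\sum_m(1+|m|)|\beta|u^2\leq\mu^{c'}$. Define
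\[ Q(\psi)=\mu^{3c'+1}\sum_m|\psi(m+1)-\rho(m)\psi(m)|^2+\sum_m\beta(m)|\psi(m)|^2 . \]
Write $\psi=u\varphi$ and $\Delta^2=\sum|\varphi(m+1)-\varphi(m)|^2$. Let $\varphi_0$ be the value of $\varphi$ at the lattice point in $[0,1)$. The first part of $Q$ lies between $\mu^{2c'+1}\Delta^2$ and $\mu^{4c'+1}\Delta^2$. Since $|\varphi(m)-\varphi_0|^2\leq(1+|m|)\Delta^2$, the second part differs from $T|\varphi_0|^2$ by at most
\[ \mu^{c'}\big(2|\varphi_0|\Delta+\Delta^2\big)\leq2^{-K}|\varphi_0|^2+(2^K+1)\mu^{2c'}\Delta^2 . \]
Hence $Q\geq0$ if $\tau\notin\cR$. Let $e>4c'+1$ be a multiple of $3\cdot2^k$. If $\tau\in\cR$ and $\mu$ is as above, then $\mu^e\in\NN$. The function $\varphi(m)=\max(0,1-|m|\mu^{-e})$ has $\Delta^2=2\mu^{-e}$. So $Q(\psi)\leq-1$ for large $\mu$, and $\|\psi\|^2\leq3\mu^{c'+e}$.

The form $Q$ is a Jacobi form with coefficients in $\QQ(\tau,\mu,m)$. Its diagonal coefficient is positive because $|\beta|\leq2$. The coefficients have a common denominator $d(\mu,m)\geq1$, and $J_{\tau,\mu}(\psi)=\mu^{c'+e+2}Q(d\psi)$ has all the required properties.
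\end{proof}

\subsection*{Ladders}

We now treat three algebras together. In each we specify a central element $Z$, a hermitian element $H$, an element $E$ with $[H,E]=E$, and an integer $r\geq1$.

\begin{itemize}
\item[(a)] $\cE(\su)$ has generators $J_3$ and $J_\pm=J_\mp^*$ and the Casimir element $C=J_-J_++J_3(J_3+1)$, which equals $j(j+1)$ on the representation $V_j$ of spin $j$. For an arbitrary $r$, put $w=2r$, $Z=C$, $H=J_3/w$, $E=J_+^w$.
\item[(b)] $\cE(\slr)$ has the compact generator $K_3$, the elements $K_\pm=K_\mp^*$ with $[K_3,K_\pm]=\pm K_\pm$, and the Casimir element $C=K_-K_+-K_3(K_3+1)$. Put $r=1$, $Z=C^2$, $H=K_3/4$, $E=K_+^4$. We consider all irreducible unitary representations, as listed in \cite{Pu}.
\item[(c)] Let $\cW$ be the first Weyl algebra, with $[\mathbf a,\mathbf a^*]=1$. In $\cW[Z]$ put $r=1$, $H=(\mathbf a^*\mathbf a-Z)/2$, $E=(\mathbf a^*)^2$. We consider the Schr\"odinger representation, with $Z$ acting as a number $z\geq0$.
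\end{itemize}

Each of these representations is an orthogonal sum of \emph{ladders}. A ladder has an orthonormal basis $(\be_m)_{m\in I}$, indexed by an interval of a lattice, with $H\be_m=m\be_m$ and $E\be_m=\varepsilon_m\be_{m+1}$, $\varepsilon_m\geq0$. On it $Z$ is a nonnegative scalar.

For $\kappa\geq1$ put $\lambda=Z+\kappa$ and $s_m=\lambda^{-r}\varepsilon_m$. In cases (b) and (c) let $\eta=\lambda^{-2}E^*E-1$. In case (a) let
\[ \eta=\sum_{l=0}^{w-1}t_l,\qquad t_l=\lambda^{-1}\big(\kappa+(J_3+l)(J_3+l+1)\big). \]
Then $\lambda^2\eta$ belongs to the algebra, and $\eta$ acts on a ladder as a function $\eta(m)$. We need two facts.
\begin{itemize}
\item[(L1)] $|s_m-1|\leq|\eta(m)|$ whenever $m,m+1\in I$.
\item[(L2)] For fixed $\kappa$ and every large real $\lambda_*$ there is a ladder with $I\supseteq\ZZ\cap[0,\lambda_*^{1/8}]$ on which $\lambda/\lambda_*-1=O(\lambda_*^{-1/4})$, and $\eta(m)=O(\lambda_*^{-1/4})$ for $0\leq m\leq\lambda_*^{1/8}$.
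\end{itemize}
In case (a), (L1) holds because $s_m^2=\prod(1-t_l)$ with $0\leq t_l\leq1$. In the other cases $\eta(m)=s_m^2-1$. For (L2), take in case (a) an integer spin with $j(j+1)=\lambda_*+O(\lambda_*^{1/2})$. In case (b) take the principal series with $K_3$-spectrum $\ZZ$ and $C=\lambda_*^{1/2}$, where $\varepsilon_m^2=\prod_{l=0}^3(C+(4m+l)(4m+l+1))$. In case (c) take an even integer $z$ nearest to $\lambda_*$, where $\varepsilon_m^2=(z+2m+1)(z+2m+2)$. We call these the \emph{test ladders}.

\begin{proposition}\label{prop:ladder}
In each of the three cases there are $\kappa\in\ZZ[\tau]$, with $\kappa\geq1$ on $\NN_0$, and polynomials $A,B$ over $\QQ$ in $\tau$, $H$ and the central generator ($C$ or $Z$), such that
\begin{equation}\label{eq:f}
f=\lambda^rA+EB+BE^*
\end{equation}
has the following properties.
\begin{itemize}
\item[(i)] $A\geq0$ on every ladder.
\item[(ii)] If $\tau\notin\cR$, then $f\geq0$ on every ladder.
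\item[(iii)] If $\tau\in\cR$, then $\lambda^{-r}\langle fv,v\rangle\to-\infty$ for a sequence of test ladders with $\lambda_*\to\infty$ and unit vectors $v$ supported in $[0,\lambda_*^{1/8}]$.
\end{itemize}
In case (a) the degrees of $A$ and $B$ are bounded independently of $r$.
\end{proposition}

\begin{proof}
We want to use Proposition \ref{prop:jacobi} with $\mu=\lambda^{1/q}$. This root does not belong to the algebra, so we localize the form and sum over the conjugates of $\mu$.

Let $M$ exceed the total degrees of $a$ and $b$, and let $q>20eM$ be a prime. Put
\begin{gather*}
\omega(\mu,m)=\Big(1+\Big(\frac{m-\mu^{2e}}{\mu^{e+1}}\Big)^{2M}\Big)^{-1},\qquad
a^\omega=\omega(\mu,m)^2\,a(\tau,\mu,m-\mu^{2e}),\\
b^\omega=\omega(\mu,m)\,\omega(\mu,m+1)\,b(\tau,\mu,m-\mu^{2e}).
\end{gather*}
The Jacobi form $J^\omega(\psi)$ with these coefficients is $J_{\tau,\mu}$ applied to a translate of $\omega\psi$. The sums
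\[ \tilde a=\sum_{\zeta^q=1}a^\omega(\tau,\zeta\mu,m),\qquad\tilde b=\sum_{\zeta^q=1}b^\omega(\tau,\zeta\mu,m) \]
belong to $\QQ(\tau,\lambda,m)$, where $\lambda=\mu^q$. For $\zeta\neq1$ the number $\zeta^{2e}$ is not real. So for real $m$ we have $|m-(\zeta\mu)^{2e}|\geq c_q(|m|+\mu^{2e})$ with $c_q>0$. Since $e+1\leq3e/2$, it follows that $\omega(\zeta\mu,m)=O((|m|+\mu^{2e})^{-M/2})$. The terms with $\zeta\neq1$ are therefore $O(1/\mu)$, uniformly in $m$ and in $\tau\leq\mu$. Choose an integer $\mu_1\geq\mu_0$ such that, for $\mu\geq\mu_1+\tau$ and real $m$,
\[ |\omega(\zeta\mu,m)|\leq1,\qquad|\tilde a-a^\omega|\leq\tfrac13,\qquad|\tilde b-b^\omega|\leq\tfrac13 . \]
Put $\kappa=(\mu_1+\tau)^q$. Then these bounds hold on every ladder, with $\mu=\lambda^{1/q}$.

The function $d(\mu,m)=\mu^{2M(e+1)}/\omega(\mu,m)$ is a polynomial. Hence
\[ D=\lambda^2\prod_{\zeta^q=1}d(\zeta\mu,m)^2\,d(\zeta\mu,m+1) \]
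lies in $\ZZ[\lambda,m]$, and $|D|\geq1$ on every ladder. Substitute $H$ for $m$ and put
\[ F=\tilde a+\eta^2\tilde b^2+2+\lambda^{-r}(E\tilde b+\tilde bE^*),\qquad f=\lambda^rDFD. \]
Then $f$ has the form \eqref{eq:f} with polynomials $A=D^2(\tilde a+\eta^2\tilde b^2+2)$ and $B=D(H+1)\tilde b(H)D(H)$. This gives (i) and the statement on degrees. By (L1),
\[ 2\,|s_m-1|\,|\tilde b(m)\psi(m)\psi(m+1)|\leq\eta(m)^2\tilde b(m)^2|\psi(m)|^2+|\psi(m+1)|^2 \]
for $\psi$ supported in $I$. Therefore
\begin{equation}\label{eq:sandwich}
J^\omega(\psi)\leq\langle F\psi,\psi\rangle\leq J^\omega(\psi)+\sum_m(2\eta^2\tilde b^2+4)|\psi(m)|^2 ,
\end{equation}
and (ii) follows from Proposition \ref{prop:jacobi}(ii).

Let $\tau\in\cR$, and let $\mu_*$ and $\psi_*$ be given by Proposition \ref{prop:jacobi}(iii). On the test ladder for $\lambda_*=\mu_*^q$, both $\mu-\mu_*$ and $\mu^{2e}-\mu_*^{2e}$ are $O(\mu_*^{2e-q/4})$. Put $\psi(m)=\psi_*(m-\mu_*^{2e})/\omega(\mu,m)$. Its support lies in $\ZZ\cap[0,\lambda_*^{1/8}]$. There we have $1/2\leq\omega\leq1$, and $\tilde b$ and the first derivatives of $a$ and $b$ are $O(\mu_*^{eM})$. By the choice of $q$, we get $\eta\tilde b=O(1)$ on the support and $J^\omega(\psi)=J_{\tau,\mu_*}(\psi_*)+O(1)$. So \eqref{eq:sandwich} gives $\langle F\psi,\psi\rangle\leq-\mu_*+O(1)$. Since $\|D^{-1}\psi\|\leq2$, normalizing $D^{-1}\psi$ proves (iii).
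\end{proof}

The span of the ladder bases is dense in the smooth vectors, and positivity passes to direct integrals. So cases (a) and (b) prove Theorem \ref{thm:main} for $\su$ and $\slr$.

\subsection*{Solvable Lie algebras of dimension three}

Let $\fh_\Lambda=\RR\ltimes_\Lambda\RR^2$, where $\Lambda\neq0$ is a real algebraic $2\times2$ matrix. Its enveloping algebra has hermitian generators $X,y_1,y_2$ with $[y_1,y_2]=0$ and $i[X,y]=\Lambda y$. Each trajectory $y(t)$ of $\dot y=\Lambda y$ gives a representation on $C_c^\infty(\RR)$, in which $X=-i\,d/dt$ and $y$ is multiplication by $y(t)$. A partial Fourier transform shows that the regular representation is the direct integral of these over $y(0)\in\RR^2$.

\begin{proposition}\label{prop:solv}
There is $f\in\cE(\fh_\Lambda)[\tau]$ with algebraic hermitian coefficients which is nonnegative on all trajectories if $\tau\notin\cR$, and which has no lower bound common to all trajectories if $\tau\in\cR$.
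\end{proposition}

\begin{proof}
With $p=-i\,d/dx$, write the element \eqref{eq:f} of case (c) as
\[ F_Z=\sum_{\alpha,\beta=0}^np^\beta F_{\alpha\beta}(\tau,Z,x)\,p^\alpha, \]
where $(F_{\alpha\beta})$ is a hermitian matrix of polynomials. If $\tau\notin\cR$, then $F_z\geq0$ on $C_c^\infty(\RR)$ for all $z\geq0$. If $\tau\in\cR$, the vectors $v$ of Proposition \ref{prop:ladder}(iii) are combinations of Hermite functions of index at most $2z$. Hence $\|x^\alpha p^\beta v\|=O(z^{(\alpha+\beta)/2})$ for all $\alpha,\beta$, and a smooth cutoff at $|x|=z$ changes each $x^\alpha p^\beta v$ by less than any power of $1/z$. We obtain a sequence $z\to\infty$ and unit vectors $\varphi_z\in C_c^\infty(-z,z)$ with
\begin{equation}\label{eq:phiz}
\langle F_z\varphi_z,\varphi_z\rangle\to-\infty,\qquad\sum_{\alpha\leq n}\|p^\alpha\varphi_z\|^2=O(z^n).
\end{equation}

\emph{Construction.} We choose large integers $l,N,R$, in this order. Constants $c_i>0$ do not depend on them or on $\tau$. Define the following functions of $y$:
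\begin{gather*}
\lambda=y_2^2+\tau+2,\qquad x=\lambda^N(y_1-1),\qquad W=\lambda(1+x^2)\geq2,\\
\eta=\lambda^{4-2N}x^2+\Big(\frac{1+4R^2}{1+y_2^2}\Big)^N,\qquad\Theta=\lambda^{-n}+W^l\eta .
\end{gather*}
The derivative $\dot x$ along the flow is a polynomial. Put $P=\frac12(\dot x^{-1}X+X\dot x^{-1})$ and
\[ f=\sum_{\alpha,\beta}(P^\beta D)^*\big(F_{\alpha\beta}(\tau,y_2^2,x)+\delta_{\alpha\beta}\Theta\big)(P^\alpha D), \]
where $D$ is a power of $\lambda\dot x(1+y_2^2)$ which is large enough to clear all denominators. On a trajectory, with $\psi_\alpha=P^\alpha D\psi$,
\begin{equation}\label{eq:int}
\langle f\psi,\psi\rangle=\int\Big(\sum F_{\alpha\beta}\,\psi_\alpha\overline{\psi_\beta}+\Theta\sum|\psi_\alpha|^2\Big)dt .
\end{equation}
The matrix $(F_{\alpha\beta})$ and its $Z$-derivative have norm at most $W^{c_1}$. So for $l\geq c_1$ the integrand is nonnegative wherever $\eta\geq1$.

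\emph{The region $\eta<1$.} We may number $y_1,y_2$ so that the linear form $\dot y_1$ is nonzero. For large $R$, on the set $V=\{|y_1-1|<1/\lambda,\ |y_2|>R\}$ we have $|\dot y_1|\geq c_2$ and $|\dot\lambda|\leq c_3\lambda$. Hence on $V$
\[ |\dot x|=\lambda^N\big|\dot y_1+N(y_1-1)\dot\lambda/\lambda\big|\geq\tfrac12c_2\lambda^N,\qquad|d\lambda/dx|\leq c_4\lambda^{1-N}. \]
Consider a point with $\eta<1$, and let $\lambda_1$ be its value of $\lambda$. It satisfies $|x|<\lambda_1^{N-2}$ and $|y_2|>2R$. Follow its trajectory in both directions until $|x|=8\lambda_1^{N-2}$. By the last estimate $\lambda$ changes by $O(1/\lambda_1)$. For large $R$, the trajectory therefore stays in $V$, and $\lambda^N$ varies by a factor of at most $2$.

Let $\lambda_0$ and $z$ be the values of $\lambda$ and $y_2^2$ where this arc crosses $x=0$. Our point lies in the time interval $I$ on which $x$ runs through $[-3\lambda_0^{N-2},3\lambda_0^{N-2}]$. Two such intervals are equal or disjoint, because $x$ is strictly monotone on the union of two that meet.

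On $I$ we use $x$ as coordinate. The unitary map $\psi\mapsto|\dot x|^{-1/2}\psi$ onto $L^2(dx)$ carries $P$ to $p$. Let $\varphi$ be the image of $D\psi$. Let $\chi=\chi_0(x/\lambda_0^{N-2})$, with a fixed $\chi_0\in C_c^\infty(-3,3)$ equal to $1$ on $[-2,2]$. We claim that, for large $l$,
\begin{equation}\label{eq:compare}
\begin{split}
\Big|\sum F_{\alpha\beta}(\tau,y_2^2,x)\,p^\alpha\varphi\,\overline{p^\beta\varphi}
&-\sum F_{\alpha\beta}(\tau,z,x)\,p^\alpha(\chi\varphi)\,\overline{p^\beta(\chi\varphi)}\Big|\\
&\leq\Theta\sum|p^\alpha\varphi|^2\quad{\rm on}\ I.
\end{split}
\end{equation}
Where $|x|\leq2\lambda_0^{N-2}$ we have $\chi=1$, and the two matrices differ in norm by at most
\[ c_5\lambda^{1-N}|x|\,W^{c_1}\leq\lambda^{-n}+c_5^2\,W^{n+2c_1}\eta . \]
Elsewhere $\eta\geq1$, and both sums are bounded by $c_6W^{c_1}\sum|p^\alpha\varphi|^2$. This proves \eqref{eq:compare}.

\emph{Conclusion.} By \eqref{eq:compare}, the part of \eqref{eq:int} over $I$ is at least $\langle F_z\chi\varphi,\chi\varphi\rangle$. Hence $f\geq0$ on all trajectories if $\tau\notin\cR$.

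If $\tau\in\cR$, take the trajectory through $(1,\sqrt z)$ and the interval $I$ around this point. Let $\psi$ be supported in $I$ and correspond to $\varphi=\varphi_z$. On its support $\chi=1$, $|D|\geq1$, $W=O(z^3)$ and $\eta=O(z^{-N})$, provided that $N\geq6$. For $N\geq3l+n$ we get $\Theta=O(z^{-n})$. Now \eqref{eq:phiz} and \eqref{eq:compare} give $\langle f\psi,\psi\rangle\leq\langle F_z\varphi_z,\varphi_z\rangle+O(1)\to-\infty$, while $\|\psi\|\leq1$.
\end{proof}

For fixed $\psi$, the number $\langle f\psi,\psi\rangle$ depends continuously on $y(0)$. So in the regular representation $f(\tau)$ is nonnegative for $\tau\notin\cR$ and unbounded below for $\tau\in\cR$. By Lemma \ref{lem:reg}(ii), Theorem \ref{thm:main} holds for $\fh_\Lambda$.

\subsection*{The general case}

We find one of the algebras treated so far as a subalgebra $\fh\subseteq\fg$ and use its polynomial $f$. By Tarski's theorem the embedding can be chosen algebraic. Property (i) of Theorem \ref{thm:main} follows by restricting representations, so only (ii) has to be checked.

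Suppose that $\fg$ is not solvable, and take a simple ideal of a Levi subalgebra. If it is $\slr$, it is a retract of $\fg$, and its unitary representations extend to $G$. Otherwise its maximal compactly embedded subalgebra is nonabelian and contains $\su$. The corresponding subgroup of $G$ is $SU(2)$ or $SO(3)$. The test ladders have integer spin, so Lemma \ref{lem:reg}(i) applies.

Suppose that $\fg$ is solvable, with nilradical $\fn$. If $\fn$ is nonabelian, it contains the Heisenberg algebra, which is of the form $\fh_\Lambda$. If $\fn$ is abelian, it is its own centralizer. Then $\dim\fg\geq3$ implies $\dim\fn\geq2$, and any $X\notin\fn$ acts nontrivially on $\fn$. The real Jordan form provides an invariant plane on which $X$ acts nontrivially. So $\fg$ again contains some $\fh_\Lambda$. Analytic subgroups of a simply connected solvable group are closed and simply connected, and Lemma \ref{lem:reg}(i) applies. This completes the proof of Theorem \ref{thm:main}.

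\section{Applications}

\subsection{Truncated moment problem for compact groups}

\begin{theorem}\label{thm:moment}
Let $G\neq\{1\}$ be compact and let $\cR\subseteq\NN_0$ be recursively enumerable. There are $n\in\NN$ and a computable sequence of algebraic hermitian functionals $L_\tau$ on $\cE_{2n}$ such that $L_\tau$ is a moment functional if and only if $\tau\in\cR$.

Consequently, for some $n$ the truncated moment problem on $\cE_{2n}$ is undecidable, and the least order of a flat extension is not bounded by any computable function of the length of the input.
\end{theorem}

This does not follow formally from Theorem \ref{thm:main}, because all moments up to degree $2n$ must be prescribed. We shall modify $f$ so that it is essentially determined by finitely many vectors in its kernel. It is then the only candidate for a hyperplane separating $L_\tau$ from the moment functionals. We begin with $\su$.

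\begin{lemma}\label{lem:pin}
There are $n\in\NN$ and finitely many distinct integer spins $j_i$ with the following property. For all but finitely many $\tau$ one can compute an algebraic hermitian $\tilde f\in\cE(\su)_{2n-1}$ and algebraic unit vectors $\psi_i\in V_{j_i}$ such that $\tilde f\psi_i=0$ and:
\begin{itemize}
\item[(i)] if $\tau\notin\cR$, then $\tilde f\geq0$ on all $V_j$, and $\tilde f$ is positive definite on $V_j$ unless $j$ is one of the $j_i$;
\item[(ii)] if $\tau\in\cR$, then no nonzero $f'\in\cE(\su)_{2n}$ is positive semidefinite on all $V_j$, $j\in\NN_0$, and annihilates all $\psi_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $f$ be the element \eqref{eq:f} of case (a), and let $l\geq1$ bound the degrees of $A$ and $B$ in $\cE(\su)$. Since $l$ does not depend on $r$, we can take $w=2r>\max(4l,100)$. Put $2n=w+4l<2w$ and
\[ f_1=(1+C)^lf+J_3^l\big(2(1+C)^r+J_+^w+J_-^w\big)J_3^l=a_1+J_+^wb+bJ_-^w . \]
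This element has degree at most $w+3l<2n$. Its second summand lies between $0$ and $4(1+C)^{l+r}$, because $\|J_+\|^2\leq C+1/4$ on each $V_j$. We regard $a_1$ and $b$ as polynomials in $C$ and the weight $\nu$, the eigenvalue of $J_3$. In $\nu$, the polynomial $b$ is monic of degree $2l$, and $a_1$ has degree at most $2l$. Moreover $a_1\geq0$ on every $V_j$.

\emph{Choice of the spins.} Let $d=\lceil2\sqrt w\,\rceil$. We choose $2w$ points $\gamma_i=(j_i(j_i+1),\nu_i)$, with distinct $j_i\in\NN$ and $\nu_i\in\ZZ$, such that:
\begin{itemize}
\item $|\nu_i|\leq j_i-22w^2$;
\item $b(j_i(j_i+1),\nu_i+tw)$ is a nonzero polynomial in $\tau$ for all integers $|t|\leq20w$;
\item the $\gamma_i$ impose independent conditions on polynomials in $(C,\nu)$ of degree at most $d$.
\end{itemize}
The points satisfying the first two conditions are Zariski dense in the plane, even if finitely many spins are excluded. The space of polynomials in the third condition has dimension greater than $2w$. So the $\gamma_i$ can be chosen one after another. We discard the finitely many $\tau$ for which one of the listed values of $b$ is zero.

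Choose $\ell_i\in\QQ[C,\nu]$ of degree at most $d$ with $\ell_i(\gamma_k)=\delta_{ik}$, and put
\[ h_0=\sum_{\mathfrak m}\Big(\mathfrak m-\sum_i\mathfrak m(\gamma_i)\ell_i\Big)^2, \]
where $\mathfrak m$ runs over the monomials of degree at most $d+1$. The leading form of $h_0$ is positive definite. At a real zero $\gamma$ of $h_0$ we have $p(\gamma)=\sum p(\gamma_i)\ell_i(\gamma)$ for all $p$ of degree at most $d+1$. Taking $p=1$ shows that some $\ell_i(\gamma)\neq0$. Taking for $p$ the products of $\ell_i$ with affine functions vanishing at $\gamma_i$ then shows $\gamma=\gamma_i$. So the real zeros of $h_0$ are exactly the $\gamma_i$.

\emph{Construction of $\tilde f$.} We seek $M,t_i\in\RR$ and $\psi_i$ such that, with $h=Mh_0+\sum t_i\ell_i$ and $\tilde f=f_1+h$:
\begin{itemize}
\item $h>0$ at all real points whose distance from every $\gamma_i$ is at least $1/2$;
\item $\tilde f\geq0$ on each $V_{j_i}$;
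\item $\psi_i$ is a real unit vector in $V_{j_i}$, supported on the weights in $\nu_i+w\ZZ$, with $\psi_i(\nu_i)\neq0$ and $\tilde f\psi_i=0$.
\end{itemize}
Let $\alpha_i$ be the diagonal entry of $f_1$ on $V_{j_i}$ at the weight $\nu_i$, and let $t$ range over the cube $|t_i+\alpha_i|\leq1$. On $V_{j_i}$, the operator $h_0$ is diagonal and nonnegative, and its kernel is the weight space of $\nu_i$. As $M\to\infty$, the least eigenvalue of $\tilde f$ on $V_{j_i}$ becomes simple and tends to $t_i+\alpha_i$, and its eigenspace tends to that weight space, uniformly on the cube. By the Poincar\'e--Miranda theorem, for large $M$ some $t$ makes all these eigenvalues zero. The three conditions then hold, since $\tilde f$ has real entries and preserves weights modulo $w$. By Tarski's theorem an algebraic solution can be computed.

The degree of $h$ in $\cE(\su)$ is at most $4d+4\leq w$. Distinct joint eigenvalues of $(C,J_3)$ have distance at least $1/2$, so $h$ is positive definite on $V_j$ for $j\neq j_i$. This proves (i). It also shows that $\tilde f$ has positive diagonal entries on these $V_j$. If $\tau\in\cR$, then $\tilde f$ has a negative eigenvalue for infinitely many integer spins, by Proposition \ref{prop:ladder}(iii) and the bound $\tilde f-(1+C)^lf=O((1+C)^{l+r})$. So $\tilde f$ is indefinite for these spins. To prove (ii) it therefore suffices to show that an element $f'$ as in (ii) forces $\tilde f$ to be semidefinite for all large integer spins.

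\emph{Rigidity.} Average $f'$ over conjugation by the powers of $\exp(2\pi iJ_3/w)$ and over complex conjugation of matrix entries. The result has the same properties. It is nonzero because the integer spins separate the points of $\cE(\su)$. Since $2n<2w$, we can now write
\[ \tilde f=a+J_+^wb+bJ_-^w,\qquad f'=a'+J_+^wb'+b'J_-^w, \]
with real polynomials $a,b,a',b'$ of degree less than $w$ in $C$ and less than $2w$ in $\nu$.

Fix $i$, and put $C=j_i(j_i+1)$ and $\psi=\psi_i$. The entries $\varepsilon(\nu)\geq0$ of $J_+^w$ satisfy
\[ \varepsilon^2=\phi:=\prod_{t=0}^{w-1}\big(C-(\nu+t)(\nu+t+1)\big). \]
As $w$ is even, $\phi$ is monic of degree $2w$. Write $p^-(\nu)=p(\nu-w)$ for any function $p$. The equation $\tilde f\psi=0$ reads
\begin{equation}\label{eq:rec}
a\,\psi(\nu)+b\,\varepsilon\,\psi(\nu+w)+b^-\varepsilon^-\psi(\nu-w)=0,
\end{equation}
and the same holds with $a',b'$. Eliminating the last term gives
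\begin{equation}\label{eq:first}
q\,\varepsilon\,\psi(\nu+w)=-p\,\psi(\nu),\qquad p=a'b^--a(b')^-,\quad q=b'b^--b(b')^- .
\end{equation}
Multiply \eqref{eq:rec} by $qq^-\varepsilon^-$ and use \eqref{eq:first} at $\nu$ and at $\nu-w$. We obtain
\[ \Xi(\nu)\,\psi(\nu-w)=0,\qquad\Xi=b\,pp^-+b^-\phi^-qq^--a\,qp^- . \]
By \eqref{eq:rec}, $\psi$ has no two consecutive zeros among the weights $\nu_i+tw$, $|t|\leq20w$, because $b\varepsilon\neq0$ there and $\psi(\nu_i)\neq0$. So $\Xi$ has at least $20w$ zeros. Its degree is less than $12w$, hence $\Xi=0$. On the other hand, $a=O(\nu^w)$ as $\nu\to\infty$, so that
\[ \Xi=\big(1+o(1)\big)\,\nu^{2l}\,(p^2+\nu^{2w}q^2). \]
Therefore $p=q=0$ as polynomials in $\nu$.

This holds for $2w$ values of $C$, while $p$ and $q$ have degree less than $2w$ in $C$. So $p=q=0$ identically. From $q=0$ we see that the rational function $b'/b$ is periodic in $\nu$, hence equal to a function $\varrho(C)$. From $p=0$ we get $a'=\varrho(C)a$. Thus $f'=\varrho(C)\tilde f$ with $\varrho\neq0$, and $\tilde f$ is semidefinite for all large integer spins.
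\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:moment}.}
Fix an algebraic embedding $\su\subseteq\fg$, and let $H\subseteq G$ be the corresponding subgroup. For a finite dimensional unitary representation $U$ of $G$, consider the space of tensors $\sum x_k\otimes v_k\in\cE_{2n}\otimes V_{j_i}$ such that $\sum dU(x_k)\iota v_k=0$ for all $\iota\in{\rm Hom}_H(V_{j_i},U)$. Direct sums of representations correspond to intersections of these spaces. So there is a $U_0$ for which, for every $i$, this space is the smallest of all. We realize $dU_0$ and bases of the spaces ${\rm Hom}_H(V_{j_i},U_0)$ by algebraic matrices. None of these data depends on $\tau$.

For $x\in\cE_{2n}$ let $\sigma(x)$ be the value of its symbol of order $2n$ at a fixed algebraic point of $\fg^*$, chosen so that $\sigma(C^n)=1$. The functional $\sigma$ is hermitian and vanishes on $\cE_{2n-1}$. It is nonnegative on positive elements, since these are nonnegative differential operators on $G$. Put
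\[ L'(x)=\sum_i\sum_\iota\langle dU_0(x)\iota\psi_i,\iota\psi_i\rangle,\qquad L_\tau=L'+s\,\sigma, \]
where $\iota$ runs over the chosen bases, $c=\max j_i(j_i+1)$, and $s$ is an integer greater than $c^nL'(1)$. For the finitely many discarded $\tau$, take for $L_\tau$ the character of the trivial representation or its negative, as appropriate.

Let $\tau\notin\cR$, and suppose that $L_\tau=\langle dU(\cdot)v,v\rangle$. We have $L_\tau(\tilde f)=0$. By Lemma \ref{lem:pin}(i), $v$ has $H$-isotypic components only for the spins $j_i$. Hence $s\leq L_\tau(C^n)\leq c^nL_\tau(1)=c^nL'(1)$, a contradiction.

Let $\tau\in\cR$, and suppose that $L_\tau$ is not a moment functional. The moment functionals form a convex cone in a finite dimensional space. So there is a nonzero positive $x\in\cE_{2n}$ with $L_\tau(x)\leq0$. Then $L'(x)=0$, and $x$ annihilates $\iota\psi_i$ for all $H$-maps $\iota$ into $U_0$. By the choice of $U_0$ and the Peter--Weyl theorem, the same holds for all $H$-maps $\iota:V_{j_i}\to C^\infty(G)$.

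Identify an open subset of $G$ with $H\times V$ as in Lemma \ref{lem:reg}. Since $x$ is a nonzero nonnegative differential operator there, we can choose $\varphi\in C_c^\infty(V)$ such that the form
\[ \chi\mapsto\langle x(\chi\otimes\varphi),\chi\otimes\varphi\rangle,\qquad\chi\in C^\infty(H), \]
is nonzero. It is the form of a nonnegative differential operator on $H$ of order at most $2n$. Its average over the right translations of $H$ is given by a nonzero $f'\in\cE(\su)_{2n}$. This element is nonnegative on $C^\infty(H)$, hence on all $V_j$ with $j\in\NN_0$. If $\iota:V_{j_i}\to C^\infty(H)$ is an $H$-map, then so are its right translates and their tensor products with $\varphi$. Therefore $\langle f'\psi_i,\psi_i\rangle=0$, and $f'\psi_i=0$ for all $i$. This contradicts Lemma \ref{lem:pin}(ii).

Finally take $\cR$ undecidable. The existence of a flat extension of a given order is decidable by Tarski's theorem. By Lemma \ref{lem:flat}, a computable bound on the order would make $\cR$ decidable.\hspace*{\fill}$\Box$

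\subsection{Truncated moment problem on subspaces}

For noncompact groups we do not obtain Theorem \ref{thm:moment}. We do obtain undecidability in the setting of \cite{MS}, where the moments are given on an arbitrary $*$-invariant subspace.

\begin{proposition}
Let $\fg$ be nonabelian with $\dim\fg\geq3$. There is an $n$ such that the following problem is undecidable: given an algebraic hermitian $f\in\cE_n\setminus\CC1$ and $t\in\ZZ$, is the functional on $\CC1+\CC f$ with $L(1)=1$ and $L(f)=t$ a moment functional?
\end{proposition}

\begin{proof}
Take $f=f(\tau)$ from Theorem \ref{thm:main}, with $\cR$ undecidable. If $f$ is a scalar, then $\tau\notin\cR$. Otherwise let $t<0$ be less than the value of $f$ in the trivial representation. The numbers $\langle dU(f)v,v\rangle$ with $\|v\|=1$ form an interval which contains that value. This interval lies in $[0,\infty)$ if $\tau\notin\cR$ and is unbounded below if $\tau\in\cR$. So it contains $t$ exactly when $\tau\in\cR$.
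\end{proof}

\subsection{Positivstellens\"atze}

\begin{proposition}
Let $\fg$ be nonabelian with $\dim\fg\geq3$. No recursively enumerable set of algebraic semibounded elements of $\cE$ contains all algebraic $f$ for which $f-1$ is positive.
\end{proposition}

\begin{proof}
Such a set contains $1+f(\tau)$ exactly when $\tau\notin\cR$. The complement of every recursively enumerable set would then be recursively enumerable.
\end{proof}

For example, let $\Delta=1-\sum y_k^2$, where the $y_k$ form the basis of $\fg$. Each $dU(\Delta)$ is bijective on smooth vectors. So $f$ is positive if $\Delta^Nf\Delta^N$ is a sum of hermitian squares for some $N$, and by Tarski's theorem the algebraic $f$ with this property form a recursively enumerable set. Hence some $f$ with $f-1$ positive has no such representation. The same argument excludes every other kind of certificate that is sound and can be verified by an algorithm. A strict Positivstellensatz for $\cE(\fg)$ with verifiable certificates therefore needs a further hypothesis, such as the ellipticity assumed in \cite{S04}.

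\end{document}
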